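# One contraction for the A∞ structures on the homology of a strand algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathews constructed A∞ structures on the homology of the strand algebra of an arc diagram, with prescribed cycle representatives and creation operators, and proved a uniqueness theorem for them. We give a short proof from the definitions, by extending the creation operators to one explicit contraction of the whole algebra. The same contraction expresses the higher products as a parity count of trees. Mathews's vanishing and nonvanishing theorems follow from this count.

## 1. Introduction

Let $A$ be the strand algebra of an arc diagram [LOT1, Z], over $\mathbb F_2$. Its homology $H$ is a contact category algebra [M0].

**Known results.** Kadeishvili [Ka] showed that the homology of any differential graded algebra over a field has an A∞ structure; see [P] for a modern proof. Mathews's main theorem [M, Theorem 5.2, which contains Theorem 1.1] constructs and characterises specific such structures on $H$. He also gives necessary conditions for the operations to be nonzero [M, Theorem 1.2, Proposition 1.3], and sufficient conditions [M, Theorem 1.4].

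The only proof of the main theorem that I know is the one in [M]. It uses Kadeishvili's theorem, the homology computation of Lipshitz, Ozsváth and Thurston [LOT2, Theorem 9], and a classification of local diagrams. At each step of Kadeishvili's induction it solves an equation in five separate cases, choosing an unspecified primitive in two of them. The other theorems need a further classification of tensor products and a theory of operation trees [M, §§4, 8].

**What is new.**

1. Sections 3 and 4 prove the main theorem in full, including uniqueness, from one explicit homotopy $K$. All the maps are given by
$$f=i+K(f*f),\qquad X=\pi(f*f).$$
There are no primitives to choose, and the terms $f(\cdots X(\cdots)\cdots)$ of Kadeishvili's recursion disappear. Neither Kadeishvili's theorem, nor the homology computation, nor any lemma of [M] is assumed.
2. Section 5 gives a necessary and sufficient combinatorial condition for $X_n\ne0$ on a tensor of generators, for every $n$.
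3. Section 6 deduces the other three main results of [M]. They are obtained for all choice functions, not only those coming from a pair ordering.

**Credit.** The displayed recursion is classical. It goes back to Chen, Gugenheim and Gugenheim–Stasheff [GS], and appears in Merkulov [Me] and Kontsevich–Soibelman [KS]; see [Hu] for its history. We include its short verification. The decomposition over matched pairs, the creation operators, the ideal $F$ and the rebracketing move of Section 6 come from [M]. Acyclicity in multiplicity at least two is due to [LOT2]; we reprove it by cutting diagrams as in [DM].

We assume only that $A$ is a differential algebra with the basis and gradings recalled next.

## 2. Definitions and statement

### The algebra

An arc diagram consists of finitely many oriented intervals, taken in order, with finitely many interior points called *places*. The places are matched into *pairs*, and the two places in a pair are *twins*. The places cut the intervals into *steps*. We will not need the usual nondegeneracy condition on the matching.

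A *strand map* is a bijection $\phi:S\to S'$ between sets of places, with each $\phi(x)\ge x$ on the same interval as $x$. The strand $x\mapsto\phi(x)$ is *horizontal* if $\phi(x)=x$, and *moving* otherwise. A *crossing* is an inversion of $\phi$. The product of strand maps is their concatenation; it is zero if the endpoints disagree or two strands cross twice. The differential $d$ is the sum of the resolutions of a crossing that lower the number of crossings by exactly one. Strand maps span a differential algebra.

A *diagram* consists of a set of moving strands and a set of *horizontal pairs*. Each pair contains at most one starting point and at most one end point of a moving strand, and a horizontal pair contains neither. The diagram stands for the sum of the strand maps obtained by putting a horizontal strand at one place of each horizontal pair. Diagrams form a basis of the differential subalgebra $A$.

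Mathews also allows *augmented* diagrams. In these, each end of an interval may be an endpoint of at most one moving strand, and one also sums over all ways of adding horizontal strands at unused ends. Everything below applies to both versions of $A$.

The *data* $(h,s,t)$ of a diagram consist of the multiplicities $h$ with which it covers the steps, and the sets $s$ and $t$ of pairs at which its strands start and end. The complex $A$ is the direct sum of the corresponding subcomplexes $A(h,s,t)$. A product of diagrams with data $(h,s,t)$ and $(h',s',t')$ vanishes unless $t=s'$, and lies in $A(h+h',s,t')$.

Let $\mu(h,x)$ be the average multiplicity of $h$ on the two steps at a place $x$. Set it to zero at ends of intervals, and extend it linearly in $x$. The *Maslov degree* of a strand map is its number of crossings minus $\mu(h,S)$. Tensors are graded by
$$\deg(a_1\otimes\dots\otimes a_n)=\sum_j\deg a_j+\sum_{j<k}\mu(h_k,\partial h_j).$$
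Diagrams are homogeneous, $d$ has degree $-1$, and multiplication has degree $0$.

### The choices

Data are *viable* if no step has multiplicity above $1$, and *realised* if $A(h,s,t)\neq0$. For viable data, call a place *full* if both adjacent steps are covered. A pair is

- *on-on* if it lies in $s\cap t$;
- *doubly occupied* if both its places are full;
- *once occupied* if one place is full and neither step at its twin is covered.

Viable realised data are *twisted* if they have an on-on once occupied pair, and *tight* otherwise.

A *break* of a diagram is a place where one moving strand ends and another starts. We fix two arbitrary functions.

- A *cycle choice function* picks, for each tight datum, a place in each on-on doubly occupied pair. We shall see that $H$ has a basis with one *generator* for each tight datum. Let $i:H\to A$ send this generator to the diagram with breaks at the chosen places.
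- A *creation choice function* picks, for each twisted datum, an on-on once occupied pair. On that summand, the *creation operator* $C$ removes the break at this pair by joining the two strands, and makes the pair horizontal. It gives zero if there is no break there.

Let $F$ be the span of the diagrams that are non-viable or have a doubly occupied horizontal pair. It is a two-sided ideal. Indeed, a nonzero product with a non-viable diagram is non-viable. If $D$ has a doubly occupied horizontal pair $P$, and $DD'$ or $D'D$ is nonzero and viable, then $D'$ covers no step adjacent to $P$. So $D'$ is horizontal at $P$, and so is the product. A bar denotes reduction modulo $F$.

### The theorem

We write $M=M_1\otimes\dots\otimes M_n$ for a tensor product of generators of $H$, with data $(h_j,s_j,t_j)$. It has a *mismatch* if $t_j\ne s_{j+1}$ for some $j$. Otherwise its data are $(\sum h_j,s_1,t_n)$, and $M$ is *viable* if these data are.

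An A∞ structure on $H$ consists of maps $X_n:H^{\otimes n}\to H$ with
$$\sum_{j,k}X_{n-j+1}(1^{\otimes k}\otimes X_j\otimes1^{\otimes n-j-k})=0.\tag{1}$$
When $X_1=0$, an A∞ morphism $H\to A$ consists of maps $f_n:H^{\otimes n}\to A$ with
$$df_n=f_1X_n+U_n,\tag{2}$$
where
$$U_n=\sum_{j=1}^{n-1}f_j\cdot f_{n-j}+\sum_{j=2}^{n-1}\sum_k f_{n-j+1}(1^{\otimes k}\otimes X_j\otimes1^{\otimes n-j-k}).$$

**Theorem 1** ([M, Theorem 5.2]). *There is an A∞ structure $X$ on $H$, with $X_1=0$ and $X_2$ the induced product, and an A∞ morphism $f:H\to A$ with $f_1=i$, such that:*

1. *If $M$ is not viable, then $\bar f_n(M)=0$ and $X_n(M)=0$. If $M$ has a mismatch, then $f_n(M)=0$.*
2. *The maps $X_n$ and $f_n$ preserve data, and have degrees $n-2$ and $n-1$.*
3. *For $n\ge2$, $f_n$ is balanced: if $(f_1X_n+U_n)(M)=0$, then $f_n(M)=0$.*
4. *For $n\geq2$, $f_n=C(f_1X_n+U_n)$ on tensors with twisted data.*

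*These conditions determine the $X_n$ uniquely, and the $f_n$ uniquely modulo $F$.*

A *pair ordering* orders the pairs and the two places in each pair. Always choosing the least candidate defines both choice functions. This special case is [M, Theorem 1.1].

## 3. The contraction

**Proposition 2.** *There are data-preserving linear maps $e,K:A\to A$, of degrees $0$ and $1$, with*
$$dK+Kd=1+e,\qquad e^2=e,\qquad de=ed=Ke=K^2=0,\tag{3}$$
*and with the following properties.*

- (a) *The map $e$ sends each crossingless diagram with tight data to the diagram with the same data and the chosen breaks. It kills all other diagrams.*
- (b) *On twisted summands, $K=C$.*
- (c) *The map $K$ sends $F$, and every tight summand, into $F$.*

*Proof.* We work in one nonzero summand $A(h,s,t)$.

**Viable data.** Call a pair *free* if it is on-on and once or doubly occupied. The moving strands of a diagram subdivide the support of $h$, so the diagram is determined by its breaks.

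If $p$ is a break, then no moving strand starts or ends at its twin. Hence the pair of $p$ is free, and $p$ is its only break. A free pair without a break is horizontal. Replacing a horizontal pair by a break at one of its full places, or conversely, preserves the data. So a diagram amounts to an independent choice at each free pair: either "horizontal", written $c$, or a break at one of the full places.

Two moving strands cannot cross, since they would share a step. The crossings therefore lie at the full places of horizontal pairs, and resolving one inserts a break there. Thus the summand is a tensor product of complexes, one for each free pair, in which $dc$ is the sum of the possible breaks. Up to a constant, the degree is the number of $c$'s.

Put $y=dc$. At a doubly occupied free pair, let $z$ be the break at the chosen place (use either place if the data are twisted). The factors now have bases
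$$\{c,y\}\ \text{(once occupied)},\qquad \{c,y,z\}\ \text{(doubly occupied)},$$
with $dc=y$ and $dy=dz=0$. Order the free pairs, putting the chosen pair first if the data are twisted.

The monomial $z\otimes\dots\otimes z$, possibly empty, exists exactly when the data are tight. Let $e$ fix it and kill all other monomials. Let $K$ kill it, and on every other monomial use this rule:

> At the first factor different from $z$, apply $y\mapsto c$, $c\mapsto0$.

The differential does not change the positions of the $z$'s. Its terms at other factors therefore commute with $K$ and cancel in $dK+Kd$. At the factor where $K$ acts, $dK+Kd=1$. This proves the first identity in (3), and the others are immediate.

Property (a) holds because the unchosen break is $y+z$. Property (b) holds because, for twisted data, the first factor is never $z$. For (c), note that $C$ does not alter doubly occupied pairs, while for tight data every $c$ lies at a doubly occupied pair.

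**Non-viable data.** Put $e=0$. Let $p$ be the first place just above which the multiplicity exceeds $1$. At most one strand starts at any point, so the multiplicity rises from $1$ to $2$ at $p$. In each strand map $\phi$ with these multiplicities, exactly one strand passes through $p$, and a second moving strand starts at $p$.

Let $K$ exchange the end points of these two strands if they do not cross, and give zero if they do. Both strands remain moving, so $K$ sends a diagram to a diagram with the same data, or to zero. Clearly $K^2=0$.

Cut $\phi$ at a new point $p'$ just below $p$. Write $\phi=(u,w)$, where $w$ is the part above $p'$ on that interval and $u$ is the rest. Only one strand is cut, so each crossing and its resolution belong to exactly one part:
$$d\phi=(du,w)+(u,dw).$$
The two lowest starting points of $w$ are $p'$ and $p$. Hence $K\phi=(u,\sigma w)$, where $\sigma$ is a single crossing of the two lowest strands. (To view $\sigma$ as a strand map, start these two strands at auxiliary points below $p'$, and rename those points $p',p$ afterwards.) So $K$ has degree $1$. The Leibniz rule gives
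$$d(\sigma w)+\sigma\,dw=(d\sigma)w=w.$$
Thus $dK+Kd=1$. The whole summand lies in $F$, so (c) holds. ∎

By (3), taking homology classes identifies the image of $e$ with $H$. So $H$ has one generator for each tight datum, and the inverse identification is $i$. Put $\pi(a)=[ea]$. Then $\pi$ sends each cycle to its class, and
$$i\pi=e,\qquad di=0,\qquad \pi d=0,\qquad \pi(F)=0,\qquad KdK=K.\tag{4}$$

## 4. Proof of Theorem 1

**Existence.** Linear maps $\bigoplus_{n\ge1}H^{\otimes n}\to A$ have the associative product
$$(\alpha*\beta)(M)=\sum_{j=1}^{n-1}\alpha(M_1\otimes\dots\otimes M_j)\,\beta(M_{j+1}\otimes\dots\otimes M_n).$$
Extend $i$ by zero to tensors of length at least two. By recursion on length, define
$$g=f*f,\qquad f=i+Kg,\qquad X=\pi g.\tag{5}$$
Then $f_1=i$, $X_1=0$, and $X_2$ is the induced product.

Let $b=\sum 1^{\otimes k}\otimes X_j\otimes 1^{\otimes l}$, and put $\delta\alpha=d\alpha+\alpha b$. Both terms of $\delta$ are derivations of $*$. By (3) and (4),
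$$\delta i=iX=eg,\qquad \delta(Kg)=g+eg+K\delta g.$$
Writing $\rho=\delta g$, we get $\delta f=g+K\rho$. Since $g*f=f*g$,
$$\rho=\delta f*f+f*\delta f=(K\rho)*f+f*(K\rho).$$
On tensors of a given length, the right side involves $\rho$ only on shorter tensors. So $\rho=0$ by induction. Therefore $Xb=\pi\rho=0$, which is (1), and $\delta f=g$, which is (2).

For $n\ge2$, the identity $KdK=K$ now gives
$$f_n=Kg_n=KdKg_n=Kdf_n=K(f_1X_n+U_n).$$
This proves conditions 3 and 4. Condition 2 follows from (5) by induction.

If $M$ has a mismatch, then in each term of $g(M)$ it lies inside one factor or between the two. By induction $g(M)=0$, so $f_n(M)=0$ and $X_n(M)=0$. If $M$ has non-viable data, then $f_n(M)$ and $g(M)$ lie in $F$, and $\pi(F)=0$. This proves condition 1.

**Uniqueness.** Let $(X,f)$ be any solution, and let $n\ge2$. Suppose $X_j$ and $\bar f_j$ are determined for $j<n$. Since $F$ is an ideal, $\bar U_n$ is determined. Applying $\pi$ to (2) gives $X_n=\pi U_n$, so $X_n$ is determined.

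If $M$ has twisted data, condition 4 determines $\bar f_n(M)$, because $C$ preserves $F$. In all other cases $\bar f_n(M)=0$. For non-viable $M$ this is condition 1, and for unrealised data it is condition 2.

For tight data, $f_n(M)$ is homogeneous, so all its diagrams have the same number of $c$'s. If this number is positive, they lie in $F$. If it is zero, then $df_n(M)=0$, and condition 3 gives $f_n(M)=0$. ∎

This completes the proof of the main theorem. The rest of the paper evaluates (5).

## 5. An exact formula

### Local types

Let $P=\{p,q\}$ be a pair. A viable diagram restricts to an augmented diagram on two short intervals around $p$ and $q$, its *local diagram* at $P$. Conversely, for fixed viable data, local diagrams at all the pairs glue uniquely along the covered steps. So viable data are realised exactly when they are realised at each pair.

Suppose two diagrams have no mismatch and their total data are viable. No two concatenated strands can cross twice, since they would share a step. So the product is the concatenation, unless a moving strand of the first diagram ends at a place and a moving strand of the second starts at its twin, when it is zero. In particular, such products can be computed pair by pair.

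A viable diagram is *crossed* at $P$ if it has a crossing there. It is *twisted* at $P$ if $P$ is once occupied and has a break. Otherwise it is *tight* at $P$. Write $c_p$ for the crossed, once occupied local diagram with $p$ full.

For viable $M$, multiply the local diagrams of $i(M_1),\dots,i(M_n)$ at $P$. Following [M], call $P$ a *tight* or *twisted* pair of $M$ if this product is nonzero and tight or twisted, respectively. If the product is zero, call $P$ *critical* if the local data of $M$ are realised, and *singular* otherwise.

These types can be read from a word. Let $p_-$ and $p_+$ denote the half-steps just below and above a place $p$. For a tight local diagram, write

- first $p_+$, if a moving strand starts at $p\in P$;
- then $p_-p_+$, for each $p\in P$ through which a strand passes;
- finally $p_-$, if a moving strand ends at $p\in P$.

Concatenate these words over the factors of $M$ to obtain $W_P(M)$. No letter repeats, by viability. The signs alternate, because a minus letter switches $P$ on and a plus letter switches it off.

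Call consecutive letters $p_+p_-$ a *twist*, and consecutive letters $q_-p_+$ a *jump*; likewise with $p$ and $q$ exchanged. Neither occurs within the word of a single tight factor.

**Lemma 3.** *Up to exchanging $p$ and $q$, the words of the non-tight pairs are:*

| Type | $W_P(M)$ |
|---|---|
| twisted | $p_+p_-$ |
| singular | $q_-p_+$ |
| critical | $q_-p_+p_-,\quad p_+p_-q_+,\quad q_-p_+p_-q_+,\quad p_+p_-q_+q_-$ |

*A pair is twisted or critical exactly when its word contains a twist. In a critical word, replacing any one twist $p_+p_-$ by $c_p$ makes the local product nonzero and tight.*

*Proof.* The local product vanishes exactly when the word has a jump. Without a jump, the product is crossingless, and it is twisted exactly when the word is a twist. Any letter adjacent to a twist creates a jump.

A jump $q_-p_+$ can be extended on the left only by $q_+$ and then $p_-$, and on the right only by $p_-$ and then $q_+$. This gives the last two rows. The word $q_-p_+$ is singular, because it has $P\notin s$, whereas its multiplicities force a strand to start at $p$.

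In each of the other four words, replace a twist $p_+p_-$ by $c_p$. The remaining moving strands start or end at $q$. They select the crossingless summand of $c_p$ with its horizontal strand at $q$. The product is nonzero and tight, so these words are critical. ∎

### Trees

A *tree* for $M$ is a full bracketing of its factors. Its *nodes* are intervals $J\subseteq\{1,\dots,n\}$, with corresponding tensor products $M_J$. A node is *internal* if $|J|\ge2$. If $M_J$ has twisted data, let $P(J)$ be the pair picked by the creation choice function. The word of $M_J$ at $P(J)$ is a twist, so $P(J)$ is twisted or critical in $M$.

Call a tree **$f$-good** if all its internal nodes have twisted data, and their pairs $P(J)$ are distinct and include every critical pair of $M$. For $n\ge2$, call it **$X$-good** if $M$ has tight data and the same conditions hold for the internal nodes other than the root.

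**Theorem 4.** *Let $M$ be viable.*

1. *We have $\bar f_n(M)=\sum_T\bar D_T$, summed over the $f$-good trees $T$. Here $D_T\notin F$ is a diagram with the data of $M$, crossed exactly at those pairs $P(J)$ that are twisted in $M$.*
2. *For $n\ge2$, $X_n(M)\neq0$ if and only if the number of $X$-good trees is odd. In that case $X_n(M)$ is the generator with the data of $M$.*

*Proof.* Expanding (5) gives a sum over trees. We apply $i$ at the leaves, and at each internal node we multiply and apply $K$. For $X_n$, we apply $\pi$ instead of $K$ at the root.

If $K$ is applied at a node whose data are not twisted, the result lies in $F$ and stays there, by Proposition 2(c). Such a tree contributes nothing. Likewise $\pi$ vanishes unless the data are tight. In the remaining trees, $M$ has no singular pair and each $K$ is the creation operator at $P(J)$. So we can compute one pair $P$ at a time.

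- If $P$ is never chosen, we obtain the local product. It is zero if $P$ is critical, and nonzero and crossingless otherwise.
- If $P$ is chosen once, a twist is replaced by $c_p$. We obtain $c_p$ if $P$ is twisted in $M$, and a tight local diagram if $P$ is critical, by Lemma 3.
- If $P$ is chosen at two nested nodes, creation is applied twice to the same twist, giving zero.
- If $P$ is chosen at two disjoint nodes, we obtain zero or $c_pc_q$. The latter is doubly occupied and horizontal, so the term lies in $F$.

Thus exactly the good trees survive, each giving one diagram as described. In the $X$ case this diagram is crossingless with tight data, and $\pi$ sends it to the generator. ∎

## 6. The vanishing and nonvanishing theorems

Let $\nu(J)$ be the number of twisted or critical pairs of $M_J$. As in [M], a tree is *valid* if all its nodes have realised data. A valid tree is

- *distributive* if $\nu(J)\ge|J|-2$ at every node;
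- *strictly $f$-distributive* if $\nu(J)=|J|-1$ at every node;
- *strictly $X$-distributive* if $\nu(J)=|J|-1$ at every node except the root, where $\nu=n-2$.

**Corollary 5** ([M, Theorem 1.2 and Proposition 1.3]). *Let $n\ge2$.*

1. *If $\bar f_n(M)\ne0$, then $M$ has $l$ twisted and $m$ critical pairs, with $l+m\ge n-1$ and $m\le n-2$, and its other pairs are tight. Each diagram in $\bar f_n(M)$ has $n-1-m$ crossed and $l+m-n+1$ twisted pairs, and is tight wherever $M$ is tight or critical.*
2. *If $X_n(M)\ne0$, then $M$ has exactly $n-2$ critical pairs, its other pairs are tight, and $X_n(M)$ is the generator with the data of $M$.*
3. *In either case, $M$ has a valid distributive tree.*

*Proof.* In either case $M$ is viable and has a good tree, so it has no singular pair.

An $f$-good tree chooses $n-1$ twisted or critical pairs. They include all $m$ critical pairs, and the one chosen at the root is twisted. With Theorem 4, this gives part 1.

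If there is an $X$-good tree, then $M$ has no twisted pair. The $n-2$ chosen pairs are therefore exactly the critical ones, giving part 2.

Finally, a good tree is valid. The pairs chosen at or below a node $J$ are twisted or critical in $M_J$, and there are at least $|J|-2$ of them. ∎

**Corollary 6** ([M, Theorem 1.4]). *Suppose $M$ is viable, has no on-on doubly occupied pair, and has a valid distributive tree.*

1. *If every such tree is strictly $f$-distributive, then $\bar f_n(M)$ is a single nonzero diagram, crossed at the twisted pairs of $M$ and tight elsewhere.*
2. *If every such tree is strictly $X$-distributive and $M$ has no twisted pair, then $X_n(M)$ is the generator with the data of $M$.*

*Proof.* We show that there is exactly one good tree.

The word $p_+p_-q_+q_-$ is excluded, so each twisted or critical pair has exactly one twist. Regard the pair as an *edge* joining the indices of the two factors that contain the letters of this twist. We obtain a graph $G$ on $\{1,\dots,n\}$, and $\nu(J)$ is the number of edges inside $J$. The table in Lemma 3 also shows:

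> (∗) The two sides of a cut $M=M_L\otimes M_R$ both have realised data if and only if no critical edge crosses the cut.

In a strictly distributive tree, exactly one edge joins the two children of each internal node. The exception is the root in case 2, where there is none.

*Uniqueness.* The graph $G$ is a forest. Otherwise the smallest node of a strictly distributive tree containing a given cycle would have two edges joining its children.

Consider a node $J$ of a good tree, other than the root in case 2. It contains the $|J|-1$ distinct edges chosen at or below it. As $G$ is a forest, these are all the edges inside $J$, and they connect $J$. So if $J$ is internal, its children are the two components left on deleting $P(J)$. In case 2, the children of the root are the two components of $G$. Thus the good tree is determined from the root down.

*Existence.* Call $M$ *rigid* if it satisfies the hypotheses of case 1. In either case, if $J$ is a non-root node of a distributive tree, then $M_J$ is rigid. Indeed, any distributive tree for $M_J$ can be substituted for the subtree at $J$, and so must be strictly $f$-distributive. Also $M_J$ has no on-on doubly occupied pair, since a word of length four cannot be extended.

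**Claim.** If $M$ is rigid and $P$ is a twisted pair of $M$, then $P$ crosses the root cut of some distributive tree.

We use induction on $n$. Take a distributive tree with root cut $L\,|\,R$. One edge $Q$ crosses this cut, and $Q$ is twisted by (∗). If $Q=P$ we are done. Otherwise suppose $P$ lies inside $L$; the other case is symmetric. By induction we may arrange that the subtree at $L$ has a root cut $L_1\,|\,L_2$ crossed by $P$.

Rebracket $(L_1L_2)R$ as $L_1(L_2R)$. The new root cut is crossed by $P$, possibly by $Q$, and by no other edge. By (∗), the only new node $L_2\cup R$ has realised data. It contains at least $(|L_2|-1)+(|R|-1)$ edges. So the new tree is distributive, proving the claim.

We now construct an $f$-good tree for every rigid $M$, by induction on $n$. The case $n=1$ is trivial. For $n\ge2$, the edge crossing the root cut of a distributive tree is twisted, so $M$ has twisted data. Apply the claim to the pair chosen for these data. The two sides of the resulting cut are rigid, so they have $f$-good trees. Join them. The joined tree chooses $n-1$ distinct edges, hence all of them, and so it is $f$-good.

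In case 2, $M$ has tight data. Join $f$-good trees for the two sides of the root cut of a distributive tree. The result chooses all $n-2$ edges, so it is $X$-good.

Theorem 4 now gives both conclusions. ∎
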